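# The Robbins–Isbell two-armed bandit and the Futurity pointer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robbins (1956) asked how to choose between two coins of unknown biases when only the last $r$ tosses can be remembered. Smith and Pyke (1965) conjectured that a certain nonrandom rule is uniformly best. We show that, for every $r\ge3$, no nonrandom rule is uniformly best. We also show that the smallest proportion of tosses that a nonrandom rule can give to the worse coin is asymptotic to $(1-m)m^r$, where $m$ is the probability of the rarer face of the better coin. With randomization the smallest proportion is $\exp\{-\Theta(4^r/\sqrt r)\}$, and we locate the constant in the exponent to within a factor of 2. This disproves a conjecture of Geiger, Eloy and Wyart (2021), according to which the exponent is of order at most $2^r$. Some of our arguments have a parallel in Ethier and Lee's (2010) analysis of the pointer that counts consecutive losses on the Mills Futurity slot machine.

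## 1. Introduction

The two-armed bandit of Robbins (1956) is played with two coins and a short memory. One coin has probability $p$ of heads, the other has probability $p'<p$, and the player does not know which is which. At each stage the player tosses one of them. The choice may depend on the last $r$ tosses (which coin was used and how it fell) but on nothing else, not even the time. The object is to minimize the *loss*, the long-run proportion of tosses made with the worse coin. The memory has $4^r$ states, but the only way to write in it is to toss a coin, and half of what gets written is decided by chance.

Robbins suggested giving up a coin after $r$ consecutive tails, and going straight back to it if the other coin starts with a tail. Isbell (1959) improved on this rule. Smith and Pyke (1965) improved on both by inserting long tests whose progress is recorded in the pattern of coins tossed. They also conjectured that one of their rules is *uniformly best*, that is, optimal for all $p$ and $p'$ at once. Samuels (1968) showed that each of the proposed rules can be improved by randomizing it.

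Attention then moved to a different model, solved by Cover and Hellman (1970), in which the memory is a finite automaton with transitions of the player's choosing; see the survey by Berg, Ordentlich and Shayevitz (2023). The original model has since reappeared in reinforcement learning. Geiger, Eloy and Wyart (2021) constructed a randomized rule whose loss, granted a conjecture on binary necklaces, is $\exp\{-\Theta(2^r)\}$. This is the best rate known to us, and they conjectured that their rule is optimal.

Three questions present themselves. Is there a uniformly best nonrandom rule? How small can the loss of a nonrandom rule be? How much does randomization help?

Our approach has a parallel in Ethier and Lee (2010). The Mills Futurity slot machine has a pointer that advances with each loss, and resets after a win or after an award for $J$ consecutive losses. Each nonzero pointer position can be reached only from the preceding one, so the equilibrium of the machine can be found by looking back to the last reset. Similar pointers appear here in two ways. First, every useful nonrandom rule contains such a pointer, and the frequency of its "award" bounds the loss from below. Second, a pointer with exponentially many positions can be built inside the memory, in such a way that a chance outcome can reset it but can never make it skip ahead.

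The answer to the first question is no for every $r\ge3$ (Section 3). The answer to the second is, asymptotically, the frequency of a Futurity award, namely $(1-m)m^r$ with $m:=\min(p,1-p)$ (Section 4). As for the third, randomization reduces the loss to $\exp\{-\Theta(4^r/\sqrt r)\}$ (Sections 5 and 6). The previous bounds on this exponent were of order $2^r$ from below and, from the automaton model, of order $4^r$ from above.

Our third answer is not complete, because the two constants we obtain in the exponent differ by a factor of 2. We also do not treat the first question for $r\le2$.

## 2. The Markov chain and its pointer

Let $0<p'<p<1$, $q:=1-p$ and $q':=1-p'$. Under *hypothesis* $i$, coin $i$ has probability $p$ of heads and the other coin has probability $p'$. A toss is recorded as a letter of $\Lambda:=\{H_1,T_1,H_2,T_2\}$, the subscript naming the coin. A *state* is a word in $\Lambda^r$, oldest letter first. The *mirror image* of a letter or word, denoted by a bar, is obtained by interchanging the coins.

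A *rule* $\varphi$ with memory $r$ specifies, in each state, the probability that coin 1 is tossed next. It is *nonrandom* if these probabilities are all 0 or 1, and *symmetric* if it is unchanged when the coins are interchanged. Under each hypothesis the states form a finite Markov chain, and the closed classes are the same under both hypotheses.

The *loss* $L(\varphi)=L(\varphi;p,p')$ is the limiting expected proportion of tosses of the worse coin, maximized over the two hypotheses and the initial states. The guaranteed proportion of heads is then $p-(p-p')L(\varphi)$. A rule with memory $r$ is also a rule with any longer memory.

Consider now a single coin with probability $p$ of heads, and a word $w=w_1\cdots w_r\in\{H,T\}^r$. Count the occurrences of $w$, starting afresh after each counted occurrence. This gives the largest possible number of disjoint occurrences. The counted occurrences form a renewal process. Let $u(w)$ be its rate, so that $1/u(w)$ is the mean waiting time for $w$. Define $u'(w)$ in the same way for $p'$.

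If $w$ occurs at time $t$, then exactly one counted occurrence ends in $(t-r,t]$. It ends at time $t-r+k$, where $k$ belongs to
$$B(w):=\{k\in\{1,\ldots,r\}: w_1\cdots w_k=w_{r-k+1}\cdots w_r\}.$$
Looking back to that time and averaging over $t$, we get $\mathrm P(w)=u(w)\sum_{k\in B(w)}\mathrm P(w_{k+1}\cdots w_r)$. Hence
$$\frac1{u(w)}=\sum_{k\in B(w)}\frac1{\mathrm P(w_1\cdots w_k)},$$
a classical formula [Feller (1968), Chapter XIII; Li (1980)]. With
$$f(x):=\frac{(1-x)x^r}{1-x^r},$$
it gives $u(T^r)=f(q)$, the frequency of the Futurity award when $J=r$, and $u(H^r)=f(p)$. For every $w$ it gives
$$u(w)\ge f(m)\qquad\text{and}\qquad u(w)\ge \mathrm P(w)/r, \tag{1}$$
where $m:=\min(p,q)$.

Write $w^{(i)}$ for the state in which coin $i$ has just shown $w$. We call $w$ a *trigger* of a nonrandom rule if the rule tosses coin 2 in state $w^{(1)}$.

**Lemma 1.** *If a nonrandom rule $\varphi$ has no trigger, then $L(\varphi)=1$. If $w$ is a trigger, then*
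$$L(\varphi)\ge \frac{u(w)}{1+u(w)}.$$

*Proof.* If there is no trigger, start with only coin 1 in memory, under hypothesis 2. Then the worse coin is tossed forever.

Now let $w$ be a trigger and assume hypothesis 1. The successive outcomes of coin 1 are i.i.d. Each counted occurrence of $w$ among them is either interrupted by a toss of coin 2 or immediately followed by one, and different occurrences yield different tosses of coin 2. So if $k$ of the first $t$ tosses use coin 1, then $t+1-k\ge(u(w)+o(1))k$ a.s. as $k\to\infty$. The bound follows, and it is trivial if coin 1 is tossed only finitely often. ∎

For upper bounds we use *testing rules*. These are symmetric nonrandom rules for which there are a word $w$ and an integer $D$ with the following properties.

(a) If the memory contains only coin 1, the rule tosses coin 2 in state $w^{(1)}$ and coin 1 otherwise.

(b) From every state, $w^{(1)}$ or $w^{(2)}$ is accessible.

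(c) Starting from $w^{(1)}$, the memory again contains only one coin after at most $D$ tosses.

The tosses from $w^{(i)}$ until the memory next contains only one coin constitute a *test*. The test is *passed* if that coin is not coin $i$. Under hypothesis 1, let $\delta_i$ be the probability that the test from $w^{(i)}$ is passed, and let $c$ be the expected number of tosses of coin 2 in the test from $w^{(1)}$.

**Lemma 2.** *A testing rule $\varphi$ with $\delta_1,\delta_2>0$ has only one closed class, and*
$$L(\varphi)\le u(w)\left\{c+\frac{\delta_1}{\delta_2}\left(D+\frac2{u'(w)}\right)\right\}. \tag{2}$$

*Proof.* The states $w^{(1)}$ and $w^{(2)}$ communicate, so (b) gives the first assertion. By symmetry we may assume hypothesis 1.

Cut the sequence of tosses into cycles at the visits to these two states, and let $\lambda_i$ be the long-run rate of cycles beginning at $w^{(i)}$. Switches in the two directions alternate, so $\lambda_1\delta_1=\lambda_2\delta_2$. Distinct visits to $w^{(1)}$ give disjoint occurrences of $w$ among the outcomes of coin 1, so $\lambda_1\le u(w)$.

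A cycle consists of a test followed by a wait for $w$ with one coin. If that coin is coin 2, the wait has mean at most $1/u'(w)$. Therefore
$$L(\varphi)\le\lambda_1\left(c+\frac{\delta_1}{u'(w)}\right)+\lambda_2\left(D+\frac1{u'(w)}\right).$$
Since $\delta_1\le\delta_1/\delta_2$, this implies (2). ∎

Our testing rules are all described in the same way. The *incumbent* in a state is the coin used in at least two of the last three tosses. The rule tosses the incumbent, except in certain *exceptional* states, where it tosses the other coin. Notice that tossing the incumbent never changes the incumbent.

## 3. Uniformly best rules

A nonrandom rule $\varphi$ with memory $r$ is *uniformly best* if $L(\varphi;p,p')\le L(\psi;p,p')$ for all nonrandom rules $\psi$ with memory $r$ and all $0<p'<p<1$.

**Theorem 1.** *For every $r\ge3$, there is no uniformly best nonrandom rule with memory $r$.*

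*Remark.* In particular, the conjecture of Smith and Pyke (1965) is false for every $r\ge3$. The reason is that a trigger should be rare for the better coin. A run of tails is rare when $p$ is large, but it is common when $p$ is small.

*Proof of Theorem 1.* We need two competitors.

The first, $\psi_1$, repeats the last coin unless the state is $T_1^r$ or $T_2^r$, in which case it changes coins. Its runs with the better and the worse coin have mean lengths $1/f(q)$ and $1/f(q')$. Hence
$$L(\psi_1)=\frac{f(q)}{f(q)+f(q')}. \tag{3}$$

The second, $\psi_2$, has memory 3. Its exceptional states are
$$H_1T_1T_1,\qquad T_1H_2T_1,\qquad H_2T_1T_2$$
and their mirror images. Property (a) holds with $w=HTT$. Every exceptional state ends in a tail, so from any state a run of heads leads to $H_iH_iH_i$ for some $i$. Two tails then give $w^{(i)}$, which proves (b).

With $X$ standing for either face, the test from $H_1T_1T_1$ unfolds in one of four ways:
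$$T_2X_1X_1X_1,\qquad H_2H_1X_1X_1,\qquad H_2T_1T_2X_1X_1X_1,\qquad H_2T_1H_2X_2X_2 .$$
It is passed only in the last case. Thus $D=6$, $c\le1+3p'$, $\delta_1=(p')^2q$ and $\delta_2=p^2q'$. Also $u(w)=pq^2$ and $u'(w)=p'(q')^2$. By Lemma 2,
$$L(\psi_2)\le p\left\{1+3p'+\Big(\frac{p'}p\Big)^2\Big(6+\frac2{p'(q')^2}\Big)\right\}. \tag{4}$$

Now let $\varphi$ be any nonrandom rule with memory $r\ge3$. If it has no trigger, then $L(\varphi)=1>L(\psi_1)$.

If $T^r$ is a trigger, take $p'=p^2$ and let $p\to0$. By Lemma 1,
$$L(\varphi)\ge \frac{f(q)}{1+f(q)}\to\frac1{r+1},$$
whereas $L(\psi_2)=O(p)$ by (4).

If some trigger contains a head, take $p'=1/2$ and let $q\to0$. By Lemma 1 and (1), $L(\varphi)\ge pq^{r-1}/(2r)$, whereas $L(\psi_1)=O(q^r)$ by (3).

In each case $\varphi$ is beaten for some $p$ and $p'$. ∎

## 4. Nonrandom rules with long memory

Let $L_r^\circ$ be the smallest loss of a nonrandom rule with memory $r$, for given $p$ and $p'$.

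**Theorem 2.** *For all $0<p'<p<1$, with $m=\min(p,q)$,*
$$L_r^\circ\sim(1-m)m^r\qquad\text{as }r\to\infty .$$
*One sequence of rules attains this rate whenever $p\ge1/2$, and another attains it whenever $p\le1/2$.*

*Remark.* The worse coin has no effect on the leading term. When $p<1/2$, the rule we construct questions a coin after $r$ consecutive *heads*. By Lemma 1, any rule that leaves a coin after $r$ consecutive tails is then worse by a factor of order at least $(q/p)^r$.

*Proof of Theorem 2.* Lemma 1 and (1) give $L_r^\circ\ge f(m)/(1+f(m))\sim(1-m)m^r$.

For the upper bound, let $r\ge8$ and $s:=\lfloor r/2\rfloor-1$. Let $\theta:=T$ if $p\ge1/2$ and $\theta:=H$ otherwise. Put $w:=\theta^r$, so that $u(w)=f(m)$. Declare a state exceptional if it ends in one of the words
$$\theta_1^{\,r},\qquad \theta_1^{\,s+1}H_2T_1^{\,s},\qquad H_2T_1^{\,k+1}H_2T_1^{\,k}\quad(2\le k\le s-1),\qquad H_2T_1^{\,2}H_2, \tag{5}$$
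or in the mirror image of one of them. These words have length at most $r$, and the incumbent is coin 1 in each of the words (5). Property (a) is clear.

To check (b), start from any state. Let each toss be a head if the coin tossed is the incumbent in the resulting state, and a tail otherwise. No exceptional state other than $w^{(1)}$ or $w^{(2)}$ can result. So, unless one of these two states is reached first, the incumbent is tossed repeatedly and fills the memory. A run of $\theta$'s then leads to $w^{(1)}$ or $w^{(2)}$.

We claim that the test from $w^{(1)}$ is passed if and only if it begins with
$$\omega:=H_2T_1^{\,s}\,H_2T_1^{\,s-1}\cdots H_2T_1^{\,2}\,H_2 .$$
As long as the tosses follow $\omega$, the incumbent is coin 1. By (5), the exceptional states encountered are exactly those just before an $H_2$ of $\omega$ and the one at the end of $\omega$. Thus the rule tosses the coins that $\omega$ prescribes.

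Suppose there is a departure from $\omega$. Just after the first one, the incumbent is still coin 1, and the last letter of coin 2 either is $T_2$ or has been followed by an $H_1$. Every word in (5) but the first ends in $H_2T_1^j$ for some $j\ge0$. Hence coin 1 is tossed until it fills the memory, and the test is failed.

Suppose instead that $\omega$ is completed. Coin 2 is then tossed once more and becomes the incumbent. The last letter of coin 1 is $T_1$. In every exceptional state with incumbent 2, other than $w^{(2)}$, the last letter of coin 1 is $H_1$. Hence coin 2 is tossed until it fills the memory. This proves the claim, and also (c) with $D=r^2$.

The word $\omega$ has $s$ heads and $M:=s(s+1)/2-1$ tails, so
$$\frac{\delta_1}{\delta_2}=\Big(\frac{p'}p\Big)^s\Big(\frac q{q'}\Big)^M\le\Big(\frac q{q'}\Big)^M .$$
A second toss of coin 2 occurs in the test only if the first is followed by $T_1^s$, so $c\le1+r^2q^s$. Finally, $1/u'(w)\le r\min(p',q')^{-r}$ by the analogue of (1) for $p'$. Lemma 2 yields
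$$L_r^\circ\le f(m)\left\{1+r^2q^s+\Big(\frac q{q'}\Big)^M\big(r^2+2r\min(p',q')^{-r}\big)\right\}.$$
Since $q<q'$ and $M\sim r^2/8$, the expression in braces tends to 1. ∎

## 5. A randomized rule

A randomized rule escapes Lemma 1, because it can leave a coin with arbitrarily small probability. This device is due to Samuels (1968) and Hellman and Cover (1970). What remains to be decided is how much evidence a single test can collect.

Let $P_i(b)$ be the probability, under hypothesis $i$, that the coin named in the letter $b$ produces $b$. Put
$$\alpha:=\log\frac p{p'},\qquad\beta:=\log\frac{q'}q,\qquad\sigma:=\sqrt{\frac{\alpha^2+\beta^2}2}.$$
The log likelihood ratio $\ell(b):=\log(P_1(b)/P_2(b))$ takes the values
$$\ell(H_1)=\alpha,\qquad \ell(T_2)=\beta,\qquad \ell(H_2)=-\alpha,\qquad \ell(T_1)=-\beta .$$
We extend $P_i$ multiplicatively, and $\ell$ additively, to words. From now on $n:=r-1$.

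**Theorem 3.** *Given $\alpha_0,\beta_0>0$, there are symmetric rules $\varphi_r$ with memory $r$, each having only one closed class when $r$ is large, such that for all $0<p'<p<1$,*
$$\liminf_{r\to\infty}\frac{\sqrt{2\pi n}}{4^n}\log\frac1{L(\varphi_r)}\ \ge\ \tau:=\frac{\alpha\alpha_0+\beta\beta_0}{\sqrt{2(\alpha_0^2+\beta_0^2)}}.$$

*Remark.* The choice $(\alpha_0,\beta_0)=(\alpha,\beta)$ gives $\tau=\sigma$. The choice $\alpha_0=\beta_0=1$ requires no knowledge of the coins and gives $\tau=(\alpha+\beta)/2\ge\sigma/\sqrt2$.

Geiger, Eloy and Wyart (2021) take $p+p'=1$. By their Theorem 4.3, their rule has loss at least $(1+e^{\alpha r(\nu_r-1)})^{-1}$, where $\nu_r\sim2^r/r$ is the number of binary necklaces of length $r$. Their criterion agrees with ours for a symmetric rule with one closed class. Thus their conjecture of optimality is false for all large $r$.

*Proof of Theorem 3.* Throughout, $n$ is large.

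*A tour.* Define the *score* $S$ of a letter or word in the same way as $\ell$, but with $\alpha_0,\beta_0$ in place of $\alpha,\beta$. Let $K:=\alpha_0+\beta_0$ and
$$V:=\{v\in\Lambda^n: S(v)>4K\text{ and both coins appear in }v\}.$$
Its mirror image $\bar V$ is disjoint from $V$.

We arrange $V$ in a cycle by the method of de Bruijn (1946) and Good (1946); see Sawada, Williams and Wong (2013) for similar cycles of binary words. Regard each $v\in V$ as a directed edge from its first $n-1$ letters to its last $n-1$ letters. Since $V$ is invariant under rotation, these edges decompose into closed walks, one for each rotation class. Two words that differ in one letter have rotations with the same initial vertex. So the graph is connected if $V$ is connected by changes of a single letter.

To see that it is, change the letters $T_1$ to $H_1$ and the letters $H_2$ to $T_2$, one at a time. We stay in $V$ and reach a nonconstant word in $\{H_1,T_2\}^n$. All such words belong to $V$, and they form a cube with two opposite vertices removed, which is connected.

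Hence there is an Euler circuit $v_0,v_1,\ldots,v_N=v_0$ with $N:=|V|$. Each $v_k$ is obtained from $v_{k-1}$ by deleting the first letter and appending a letter $b_k$. By the central limit theorem, $N\sim4^n/2$.

*The starting point.* Each coin has one face with positive score and one with negative score. So, whichever coins are tossed, the outcomes can be chosen to keep the running total of the scores in $[-K,K]$. We call this *steering*.

Let $y:=T_2y_2\cdots y_{n-1}T_1$, where $y_2,\ldots,y_{n-1}\in\{H_1,T_1\}$ are chosen by steering. Every prefix of $y$ has score in $[-2K,2K]$. Each change of a $T_1$ to an $H_1$ adds $K$ to the score, and the number of $T_1$'s in $y$ tends to infinity with $n$. Make such changes among $y_2,\ldots,y_{n-1}$ until the score lies in $(3K,4K]$, and then change the last letter to $H_1$.

The resulting word belongs to $V$, and we take it as $v_0$. Its last $n-1$ letters all belong to coin 1. Since both coins appear in $v_1$, the letter $b_1$ belongs to coin 2.

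*The rule.* The pointer positions are the states
$$x_k:=v_{k-1}b_k,\qquad 1\le k\le N.$$
For a state $x$, write $x^-$ for its last $n$ letters, so that $x_k^-=v_k$. Let $R_1$ be the set of states containing only coin 1, and let $F_1:=\{v_0H_1,v_0T_1\}$. Let $R_2$ and $F_2$ be their mirror images, and put $\varepsilon:=\exp(-n4^n)$. The rule acts as follows in state $x$.

1. If $x^-=v_k$ with $1\le k<N$, toss the coin of $b_{k+1}$ if $x=x_k$, and toss the other coin if $x\ne x_k$.
2. If $x^-=v_0$, toss coin 1 if $x=x_N$, and toss coin 2 if $x\ne x_N$.
3. If $x^-$ contains only coin 1, toss coin 1 with probability $1-\varepsilon$ if $x\in R_1$, with probability 1 if $x\in F_1$, and with probability 0 otherwise.
4. If $x^-$ belongs to $\bar V$ or contains only coin 2, use the mirror image of the above.
5. In all other states, toss each coin with probability $1/2$.

The point of clause 1 is that the chain cannot join the tour in the middle. For $1\le k<N$, every predecessor of $x_{k+1}$ ends in $v_k$, and among these only $x_k$ tosses the required coin. Likewise $F_1$ can be entered only from $x_N$, and $R_1$ can be entered from outside only from $F_1$.

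By symmetry we may assume hypothesis 1. Put $A:=P_1(b_2\cdots b_N)$ and $\bar A:=P_2(b_2\cdots b_N)$. Looking back along the pointer, we find that any stationary distribution $\pi$ satisfies
$$\begin{aligned}\varepsilon\pi(R_1)&=\pi(F_1)=\pi(x_N)=A\,\pi(x_1),\\ \varepsilon\pi(R_2)&=\pi(F_2)=\pi(\bar x_N)=\bar A\,\pi(\bar x_1).\end{aligned} \tag{6}$$

*Returning to the start.* Let
$$\Gamma:=R_1\cup R_2\cup F_1\cup F_2\cup\{x_N,\bar x_N\},\qquad \mu:=\min(p',q),\qquad \gamma:=(\mu/2)^{3n+3}.$$
We claim that, from any state outside $\Gamma$, the chain is at $x_1$ after exactly $3n+3$ steps with probability at least $\gamma$. It suffices to exhibit a route on which every step has probability at least $\mu/2$.

For the first step, if the state is $x_k$ or $\bar x_k$ with $k<N$, choose the outcome that leaves the tour. Otherwise take any possible step. After this, $\Gamma$ can be entered only by running through all of $x_1,\ldots,x_N$ or all of their mirror images. Since $N>3n+4$, the rest of the route avoids $\Gamma$.

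Next, steer for $n$ steps, with whatever coins the rule allows. Steer for one more step, using the coin that was not just used. Then produce the $n$ letters of $y$, and then the $n$ letters of $v_0$.

We must check that the rule permits these last $2n+1$ steps. Before each of them, $|S(x^-)|\le4K$:

- While we are steering or producing $y$, the word $x^-$ consists of consecutive steered letters, with total score in $[-2K,2K]$, followed by a possibly empty prefix of $y$.
- While we are producing $v_0$, each new letter replaces the letter of $y$ in the same position. So the score starts at $S(y)$, never decreases, and first exceeds $4K$ after the last of these steps.

Thus $x^-\notin V\cup\bar V$, and either coin is permitted unless $x^-$ contains only one coin. In that case the other coin is prescribed. This agrees with the extra steering step, and before each of the later steps $x^-$ contains both coins.

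We have now reached a state with $x^-=v_0$ and $x\ne x_N$. By clause 2, coin 2 is tossed, and the letter $b_1$ leads to $x_1$. This proves the claim.

The chain can leave $\Gamma$ from any of its states. So $x_1$ is accessible from every state, and there is only one closed class. The claim also gives $\pi(x_1)\ge\gamma\pi(\Gamma^c)$.

*The loss.* By (6), $\pi(x_1)\le\varepsilon/A$, and therefore
$$\pi(\bar x_1)\le\pi(\Gamma^c)\le\frac{\varepsilon}{\gamma A}.$$
Using (6) again,
$$L(\varphi_r)\le1-\pi(R_1)\le\frac{\bar A}{\gamma A}+\frac{\varepsilon}{\gamma A}+2\varepsilon . \tag{7}$$
Since $A\ge\mu^{4^n}$, the last two terms are $O(e^{-4^n})$. Also $\log(1/\gamma)=O(n)$.

It remains to evaluate $\log(A/\bar A)=\sum_{k=2}^N\ell(b_k)$. The letters $b_1,\ldots,b_N$ are the last letters of the words of $V$, and $V$ is invariant under permutations of the positions. Only $2^{n+1}$ words contain just one coin. Hence, with $\xi$ uniformly distributed on $\Lambda^n$,
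$$\sum_{k=1}^N\ell(b_k)=\frac1n\sum_{v\in V}\ell(v)=\frac{4^n}n\,\mathrm E[\ell(\xi);\,S(\xi)>4K]+O(2^n).$$
The vector $n^{-1/2}(\ell(\xi),S(\xi))$ is bounded in $L^2$. It converges in distribution to a centered normal vector $(U,W)$ with
$$\operatorname{Cov}(U,W)=\frac{\alpha\alpha_0+\beta\beta_0}2,\qquad \operatorname{Var}(W)=\frac{\alpha_0^2+\beta_0^2}2 .$$
Consequently $n^{-1/2}\mathrm E[\ell(\xi);S(\xi)>4K]\to\mathrm E[U;W>0]=\tau/\sqrt{2\pi}$. Thus $\log(A/\bar A)\sim\tau4^n/\sqrt{2\pi n}$, and the theorem follows from (7). ∎

## 6. A bound for all rules

The test of Section 5 takes about $4^n/2$ tosses but gains evidence of order only $1/\sqrt n$ per toss. This is because most words of length $n$ are nearly balanced. Could a more elaborate rule avoid that dilution? We will see that it cannot.

Let $L_r$ be the infimum of the loss over all rules with memory $r$, randomized or not, for given $p$ and $p'$.

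**Theorem 4.** *For all $0<p'<p<1$, with $n=r-1$,*
$$\sigma\le\liminf_{r\to\infty}\frac{\sqrt{2\pi n}}{4^n}\log\frac1{L_r}\le\limsup_{r\to\infty}\frac{\sqrt{2\pi n}}{4^n}\log\frac1{L_r}\le2\sigma .$$

*Remark.* Hellman and Cover (1970) order the states of an automaton by likelihood ratio and balance the flow between each state and the next. That argument gives an exponent of order $4^r$. We balance the flow across whole bands of states instead. A band is large enough for the evidence to be averaged along a crossing, yet so small that a crossing gains almost nothing from loops.

*Proof of Theorem 4.* The first inequality is Theorem 3. For the last, let $\varphi$ be any rule with memory $r\ge2$.

*A smaller chain.* Let $Z_t=(v,a)$ record the last $n$ letters $v$ and the coin $a$ about to be tossed. This is a Markov chain with $2\cdot4^n$ states, since $v$ and the next letter together determine the memory. A transition that appends the letter $b$ is $e^{\ell(b)}$ times as likely under hypothesis 1 as under hypothesis 2. For $z=(v,a)$ we write $\ell(z):=\ell(v)$.

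Fix a closed class $C$, with stationary distributions $\pi_1$ and $\pi_2$ under the two hypotheses. Put
$$g(z):=\log\frac{\pi_1(z)}{\pi_2(z)},\qquad \Delta:=\max_Cg-\min_Cg .$$
The probabilities $e_1:=\pi_1(a=2)$ and $e_2:=\pi_2(a=1)$ are both at most $L(\varphi)$. They satisfy $1-e_1\le e^{\max g}e_2$ and $1-e_2\le e^{-\min g}e_1$. Multiplying these inequalities, we obtain
$$L(\varphi)\ge\frac1{1+e^{\Delta/2}}. \tag{8}$$
It remains to bound $\Delta$.

*Loops.* Let $\rho:=\max(p,q')<1$, and let $B$ be a proper subset of $C$ with $|B|\le\rho^{-n}/2$. For $z=(v,a)\in B$, let $G_i(z)$ be the expected number of visits to $z$ before leaving $B$, starting from $z$, under hypothesis $i$.

To be in a specified state after $n$ steps requires $n$ specified letters, and this has probability at most $\rho^n$. So the chain remains in $B$ for $n$ more steps with probability at most $1/2$, and its expected time in $B$ is at most $2n$. It follows that visits to $z$ at times $t\ge n$ contribute at most $2n\rho^n$ to $G_i(z)$. A return at a time $t$ with $1\le t<n$ requires that $v$ have period $t$, and then has probability at most $\rho^t$. Therefore
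$$G_i(z)\le1+\eta(z),\qquad \eta(z):=2n\rho^n+\sum_{t=1}^{n-1}\rho^t\,1_{\{v\text{ has period }t\}} .$$
There are $4^t$ words with period $t$, and $4\rho>1$, so
$$\sum_z\eta(z)\le6n(4\rho)^n. \tag{9}$$

*Crossings.* List the elements of $C$ in nondecreasing order of $g$. Let $y$ precede $y'$, and suppose that the set $B$ of states strictly between them has at most $\rho^{-n}/2$ elements. Let $C_-$ consist of $y$ and the states before it, and let $C_+$ consist of $y'$ and the states after it.

An *upcrossing* is a path $z_0,\ldots,z_k$ from $C_-$ to $C_+$ with all intermediate states in $B$. Its *weight* under hypothesis $i$ is $\pi_i(z_0)$ times the product of its transition probabilities. Let $\Phi_i^\uparrow$ be the total weight of all upcrossings, and let $\Psi_i^\uparrow$ be the total weight of the *simple* ones, those with no repeated state. Define $\Phi_i^\downarrow$ and $\Psi_i^\downarrow$ likewise for downcrossings. In the stationary chain, upcrossings and downcrossings alternate, so
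$$\Phi_i^\uparrow=\Phi_i^\downarrow>0 . \tag{10}$$

We now erase loops, as in Lawler (1980). From the first intermediate state of a crossing, skip to the last visit to that state, take one step, and repeat. This expresses the crossing as a simple crossing with a possibly empty loop in $B$ attached at each intermediate state. The loops in $B$ based at $z$ have total probability weight $G_i(z)$. Hence, in either direction,
$$\Psi_i\le\Phi_i\le e^{\eta(B)}\Psi_i,\qquad\text{where }\eta(B):=\sum_{z\in B}\eta(z). \tag{11}$$

Next we bound the evidence collected along a simple crossing. If the word of $z$ has letters $v^1,\ldots,v^n$, put
$$h(z):=\frac1n\sum_{j=1}^n(j-1)\ell(v^j).$$
For a transition $z\to z'$ that appends $b$, direct substitution gives
$$\ell(b)=\frac{\ell(z')}n+h(z')-h(z).$$
Let $\kappa:=\max(\alpha,\beta)$, so that $|h|\le(n-1)\kappa/2$ and $|\ell(z)|\le n\kappa$. Sum the identity along a simple crossing, which uses each state of $B$ at most once. The log likelihood ratio of its transitions then lies between $-E_--n\kappa$ and $E_++n\kappa$, where
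$$E_\pm:=\frac1n\sum_{z\in B}\max\{\pm\ell(z),0\}.$$

Since $g\le g(y)$ on $C_-$ and $g\ge g(y')$ on $C_+$, it follows from (11) that
$$\begin{aligned}\log(\Phi_1^\uparrow/\Phi_2^\uparrow)&\le g(y)+E_++n\kappa+\eta(B),\\ \log(\Phi_1^\downarrow/\Phi_2^\downarrow)&\ge g(y')-E_--n\kappa-\eta(B).\end{aligned}$$
The left sides are equal by (10). Thus
$$g(y')-g(y)\le\sum_{z\in B}\left(\frac{|\ell(z)|}n+2\eta(z)\right)+2n\kappa . \tag{12}$$

*Summing over the bands.* We can go from the first element of $C$ to the last in at most $4(4\rho)^n+1$ steps of this kind, with disjoint sets $B$. Adding the inequalities (12) and using (9), we get
$$\Delta\le\frac{2\cdot4^n}n\,\mathrm E|\ell(\xi)|+O\big(n(4\rho)^n\big).$$
Here $\xi$ is uniform on $\Lambda^n$, and the error term is uniform in $\varphi$. By the central limit theorem, $\mathrm E|\ell(\xi)|\sim\sigma\sqrt{2n/\pi}$. Since $\rho<1$,
$$\frac\Delta2\le(2\sigma+o(1))\frac{4^n}{\sqrt{2\pi n}},$$
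and (8) completes the proof. ∎

The factor of 2 in Theorem 4 has a simple source. The rule of Section 5 uses each word of length $n$ at most once, whereas the bound allows each word to be used once with each coin. We do not know whether the limit in Theorem 4 exists or, if it does, what its value is.

Finally, the rule of Section 5 is not meant for practical play, since it takes an astronomically long time to approach equilibrium. Its role is to identify what the memory can achieve. An optimally designed automaton has an exponent proportional to its number of states. By that measure, remembering the last $r$ tosses is worth on the order of $4^r/\sqrt r$ states.
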